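\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the local $h$-vectors and the local face modules of non-regular triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the unimodality problem for the local $h$-vectors of vertex-induced triangulations of a simplex, with no convexity assumption. We prove that the local $h$-vector relative to a face of excess $e$ increases up to degree $(e+5)/2$, or up to its middle if that comes first. In particular it is unimodal, in every dimension, if the carrier of the face has codimension at most five. We also show that a generic local face module with symmetry degree $d$ is generated in degrees at most $5d/9$. This confines the internal zeros of a local $h$-vector to its middle ninth. The general unimodality problem is not settled here.
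\end{abstract}

\section{Introduction}\label{sec:1}

Local $h$-vectors measure how the face numbers of a simplicial complex change under subdivision. They were introduced by Stanley \cite{Stanley}, who showed that they are symmetric, non-negative for quasi-geometric triangulations of a simplex, and unimodal for regular ones. The last property comes from the relative hard Lefschetz theorem for projective toric morphisms. For regular triangulations it also holds for the local $h$-vectors relative to a face (see Katz-Stapledon \cite{K-S} and Karu \cite{Karu}).

Much less is known without regularity. Stanley conjectured unimodality for all quasi-geometric triangulations, but Athanasiadis \cite{Ath-1} found one with local $h$-vector $(0,1,0,1,0)$. Juhnke-Kubitzke, Murai and Sieg \cite{J-M-S} then realized every symmetric non-negative integer vector with first entry $0$ in this class. The question remains for vertex-induced triangulations, which include all geometric ones (see \cite{Ath-2}). Recently Larson and Stapledon \cite{L-S} obtained inequalities for this class from Lefschetz properties of local face modules. They also showed that these properties can fail in positive characteristic.

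In this paper we give partial answers in ranges of degrees which grow linearly with the dimension. To state them, let $\sigma\colon\Gamma\to 2^V$ be a vertex-induced homology triangulation over $\FF_2$ of the simplex on $V$ (see Section \ref{sec:2}). Let $E$ be a possibly empty face of $\Gamma$, and set
\[
d=|V|-|E|,\qquad e=|\sigma(E)|-|E|,\qquad r=|V|-|\sigma(E)|.
\]
Thus $e$ is the excess of $E$, $r$ is the codimension of its carrier, and $d=e+r$. Denote by $\ell(\Gamma,E)=(\ell_0,\dots,\ell_d)$ the local $h$-vector relative to $E$.

\begin{theorem}\label{thm:A}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $\ell_s\le \ell_{s+1}$ if $2s+1\le\min\{d,\,e+4\}$.
\item[(ii)] $\ell_s\le \ell_{s'}$ if $s\le s'$ and $s+s'\le e$.
\end{enumerate}
In particular, $\ell(\Gamma,E)$ is unimodal if $r\le 5$.
\end{theorem}

For $r=0$ this is the unimodality of the $h$-vector of a homology sphere. For general $r$, all but at most $r/2$ of the inequalities which make up unimodality hold, however large $d$ may be.

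The theorem also applies to the local $h$-vectors $\ell(\Gamma,\emptyset)$ of Stanley, as follows. For $i\in V$, let $\mathcal C_i$ be the set of those carriers of vertices of $\Gamma$ which contain $i$ and have at least two elements. Let $w(\Gamma)$ be the number of distinct inclusion-minimal sets among the $\mathcal C_i$.

\begin{corollary}\label{cor:A}
For $E=\emptyset$ we have $\ell_s\le\ell_{s+1}$ if $2s+1\le\min\{d,\,d-w(\Gamma)+4\}$. In particular, $\ell(\Gamma,\emptyset)$ is unimodal if $w(\Gamma)\le 5$.
\end{corollary}

For instance, suppose that the new vertices of $\Gamma$, of which there may be arbitrarily many, lie in the relative interiors of $m$ faces of the simplex. Then $w(\Gamma)\le\binom{m}{\lfloor m/2\rfloor}$ by Sperner's theorem.

Our second result needs no hypothesis on the excess or on the carriers. It concerns the generic local face module $L(\Gamma,E)$, whose Hilbert function is $\ell(\Gamma,E)$.

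\begin{theorem}\label{thm:B}
If $L(\Gamma,E)$ has a minimal generator of degree $D>d/2$, then $D\le(5d-e)/9$.
\end{theorem}

\begin{corollary}\label{cor:B}
If $\ell_s>0$ and $s<4d/9$, then $\ell_{s+1}>0$. Moreover $\ell(\Gamma,E)$ has no internal zeros if $r\le e+17$. In particular, $\ell(\Gamma,\emptyset)$ has no internal zeros if $|V|\le 17$.
\end{corollary}

By \cite{J-M-S}, Corollary \ref{cor:B} is false for quasi-geometric triangulations. We stress that our results fall short of proving the unimodality of $\ell(\Gamma,\emptyset)$ in general. Applied directly to $E=\emptyset$, Theorem \ref{thm:A} gives only $\ell_0\le\ell_1\le\ell_2$, for which we claim no novelty (cf.\ \cite{L-S}).

Both proofs start from a linear functional on $L(\Gamma,E)$. We choose a monomial in its support which admits as large a matching as possible with the vertices of the simplex. By Hall's theorem, maximality forces the functional to descend to a link in the triangulation of a face of the simplex. There we can use the Lefschetz and anisotropy theorems in characteristic two, which go back to Papadakis-Petrotou \cite{P-P} and Adiprasito-Papadakis-Petrotou \cite{A-P-P} and were preceded by the work of Adiprasito \cite{Adi}. We also rely on the presentation of local face modules due to Larson-Payne-Stapledon \cite{L-P-S}. Theorem \ref{thm:A} is proved in Section \ref{sec:3} and Theorem \ref{thm:B} in Section \ref{sec:4}.

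\section{Basic notions and auxiliary results}\label{sec:2}

Here we fix the notation and collect the tools for the two proofs.

\subsection{Local face modules}

Homology is taken with coefficients in $\FF_2$. A homology triangulation of $2^V$ is a finite simplicial complex $\Gamma$ with a map $\sigma\colon\Gamma\to2^V$ satisfying the following conditions. We have $\sigma^{-1}(\emptyset)=\{\emptyset\}$, and for each non-empty $F\subset V$ the set $\Gamma_F=\sigma^{-1}(2^F)$ is a homology ball of dimension $|F|-1$ whose set of interior faces is $\sigma^{-1}(F)$. The triangulation is called vertex-induced if
\[
\sigma(G)=\bigcup_{v\in G}\sigma(v)\qquad(G\in\Gamma),
\]
so that each $\Gamma_F$ is an induced subcomplex. We always assume this. The local $h$-vector relative to $E\in\Gamma$ is the coefficient vector of the polynomial
\begin{equation}\label{eq:def}
\ell(\Gamma,E)=\sum_{\sigma(E)\subset F\subset V}(-1)^{|V|-|F|}\,h(\lk_{\Gamma_F}E;t).
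\end{equation}

Set $\Delta=\lk_\Gamma E$ and $R=V\setminus\sigma(E)$. For a vertex $v$ of $\Delta$ set $N(v)=\sigma(v)\cap R$. We identify a monomial in the variables $x_v$ with a multiset $M$ of vertices, write it as $x_M$, and set $N(M)=\bigcup_{v\in M}N(v)$. For $U\subset R$ let $\Delta_U$ be the link of $E$ in $\Gamma_{\sigma(E)\cup U}$. It is the subcomplex of $\Delta$ induced on the vertices $v$ with $N(v)\subset U$.

Let $K$ be the field of rational functions over $\FF_2$ in countably many indeterminates. Let $A=K[\Delta]$ be the face ring and $\mm$ its maximal graded ideal. Denote by $I\subset A$ (resp.\ $I_i\subset A$, for $i\in R$) the ideal spanned by the monomials $x_M$ with $N(M)=R$ (resp.\ $N(M)\supset R\setminus\{i\}$). Take an index set $R_0$ of size $e$, disjoint from $R$, and set
\[
\theta_i=\sum_{v:\ i\in N(v)}a_{iv}x_v\quad(i\in R),\qquad
\theta_j=\sum_v a_{jv}x_v\quad(j\in R_0),\qquad
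y=\sum_v b_vx_v .
\]
Here the coefficients are distinct indeterminates of $K$, and we put $a_{iv}=0$ for $i\in R\setminus N(v)$. The $d$ forms $\theta=(\theta_i)_{i\in R\cup R_0}$ are a special linear system of parameters of $A$ (see \cite[Section 2.2]{L-P-S}). The generic local face module $L=L(\Gamma,E)$ is the image of $I$ in $A/\theta A$.

\begin{theorem}[\cite{Stanley}, \cite{Ath-1}, {\cite[Sections 1 and 2]{L-P-S}}]\label{thm:LPS}
We have $\dim_KL_s=\ell_s=\ell_{d-s}$, and the kernel of $I\to L$ is $\theta I+\sum_{i\in R}\theta_iI_i$.
\end{theorem}

We regard linear functionals on $L_D$ as functionals on $I_D$.

\begin{theorem}[\cite{P-P}, \cite{A-P-P}, \cite{K-X}]\label{thm:HL}
Let $\Lambda$ be a homology sphere of dimension $e-1$. Let $\zeta_1,\dots,\zeta_e,\xi$ be linear forms in $K[\Lambda]$ whose coefficients are algebraically independent over $\FF_2$, and set $B=K[\Lambda]/(\zeta_1,\dots,\zeta_e)$. Then $\xi^{e-2i}\colon B_i\to B_{e-i}$ is bijective for $i\le e/2$. Consequently $B_p=\xi^qB_{p-q}$ whenever $q\ge 0$ and $2p-q\ge e$.
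\end{theorem}

\subsection{Matchings}

A matching of a multiset $M$ of vertices assigns distinct elements $i\in N(v)$ to some of the members $v$ of $M$. Let $\rho(M)$ be the largest size of a matching. For $T\subset R$ let $M^T$ be the multiset of the members $v$ of $M$ which meet $T$, that is, which satisfy $N(v)\cap T\ne\emptyset$. The defect form of Hall's theorem states that
\begin{equation}\label{eq:Hall}
r-\rho(M)=\max_{T\subset R}\bigl(|T|-|M^T|\bigr).
\end{equation}

\begin{lemma}\label{lem:match}
Let $T$ be an inclusion-minimal set attaining the maximum in \eqref{eq:Hall}, and set $U=R\setminus T$.
\begin{enumerate}
\item[(i)] All elements of $U$ can be matched with members of $M\setminus M^T$.
\item[(ii)] For each $i\in T$, all members of $M^T$ can be matched into $T\setminus\{i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the maximum. For $U'\subset U$, comparing $T\cup U'$ with $T$ shows that at least $|U'|$ members of $M\setminus M^T$ meet $U'$. This gives (i). By minimality, $|T'|-|M^{T'}|\le b-1$ for all $T'\subset T\setminus\{i\}$. Hence $M^T$ has a matching into $T\setminus\{i\}$ of size $(|T|-1)-(b-1)=|M^T|$.
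\end{proof}

\subsection{A vanishing result in characteristic two}

The next proposition is a form of the anisotropy argument of Papadakis-Petrotou \cite{P-P}. For systems of parameters with prescribed supports, such arguments appear in Oba \cite{Oba} and Larson-Stapledon \cite{L-S}. For their interpretation by the Frobenius map see \cite{A-K-O}. We include a proof of the version that we need. We write $2M$ for the multiset of $x_M^2$.

\begin{proposition}\label{prop:Frob}
Assume that $2D>d$, and let $\varphi$ be a linear functional on $L_D$ which vanishes on $yL_{D-1}$. Then $\varphi(x_M)=0$ for every monomial $x_M\in I_D$ with $\rho(2M)=r$.
\end{proposition}

\begin{proof}
If $r>0$ then $\Delta$ is a homology ball and $I$ is the ideal of its interior faces. If $r=0$ then $\Delta$ is a homology sphere and $I=A$. In both cases $A$ is Cohen-Macaulay of dimension $d$ and $I$ is its multigraded canonical module (see \cite[Sections 5.6 and 5.7]{B-H}). By local duality, $H^d_\mm(I)$ is the graded dual of $A$. So it has a basis $\{x_M^{-1}\}$ dual to the non-zero monomials of $A$, and this basis is defined over $\FF_2$.

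The Frobenius map of $I$ induces an additive map $\Phi$ of $H^d_\mm(I)$ which doubles multidegrees. Over $\FF_2$ the Frobenius map of $I$ is split by the map which sends $x_M^2$ to $x_M$ and all other monomials to $0$. Thus $\Phi$ is injective over $\FF_2$, and therefore
\[
\Phi\Bigl(\sum_M c_Mx_M^{-1}\Bigr)=\sum_M c_M^2x_{2M}^{-1}.
\]

Let $\Theta$ be the product of the $d$ forms $\theta_i$. For $f\in I_d$ let $\vol(f)$ be the coefficient of $x_\emptyset^{-1}$ in the \v{C}ech class $[f/\Theta]\in H^d_\mm(I)$. Since $I/\theta I$ is the canonical module of $A/\theta A$, the pairing $\vol(uf)$ between $u\in(A/\theta A)_{d-D}$ and $f\in(I/\theta I)_D$ is perfect, and likewise in all other degrees. An element $f\in I$ lies in $\theta A$ if and only if it pairs to zero with all of $I$. Hence the kernel of $I/\theta I\to L$ is the orthogonal complement of $L$.

It follows that $\varphi(f)=\vol(uf)$ for some $u\in I_{d-D}$. The hypothesis on $\varphi$ gives $yu\in\theta A$, whence $yu^2\in\theta I$. Write $\eta=[u/\Theta]=\sum_Mc_Mx_M^{-1}$, so that $c_M=\varphi(x_M)$ for $x_M\in I_D$. Then
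\begin{equation}\label{eq:Frob}
y\,\Theta\,\Phi(\eta)=[yu^2/\Theta]=0 .
\end{equation}
The product $y\Theta$ is the sum of the terms
\[
\Bigl(b_{v}\prod_{i\in R\cup R_0}a_{iv_i}\Bigr)\cdot x_{v}\prod_{i\in R\cup R_0}x_{v_i},
\]
where $i\in N(v_i)$ for $i\in R$ and the other vertices are arbitrary. The scalar factors are distinct squarefree monomials in the indeterminates of $K$. They are therefore linearly independent over the subfield $K^2$ of squares. The coefficients of $\Phi(\eta)$ lie in $K^2$, so by \eqref{eq:Frob} each monomial $x_v\prod_ix_{v_i}$ annihilates $\Phi(\eta)$.

Thus $c_M=0$ whenever one of these monomials divides $x_M^2$. This is the case if $\rho(2M)=r$, because $x_M^2$ has degree at least $d+1$.
\end{proof}

\section{Lefschetz inequalities for local $h$-vectors relative to a face}\label{sec:3}

The following proposition reduces the failure of a Lefschetz property of $L$ to the same failure for a sphere with generic parameters.

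\begin{proposition}\label{prop:key}
Let $q\ge1$, and let $\varphi\ne0$ be a linear functional on $L_{d-s}$ which vanishes on $y^qL_{d-s-q}$. Define $b\ge0$ by
\[
r-b=\max\{\rho(M)\mid \varphi(x_M)\ne0\}.
\]
Then $2s+q>e+2b$.
\end{proposition}

\begin{proof}
Consider the pairs of multisets $P\subset M$ such that $\varphi(x_M)\neq0$ and $|P|=\rho(P)=r-b$. Choose one for which $P$ has as many distinct members as possible.

First we show that $P$ has no repeated member. Fix a matching of all members of $P$, and suppose that $z$ occurs in $P$ at least twice. Let $P_0$ consist of one copy of each vertex occurring in $P$, and let $R_1\subset R$ be the set matched with $P_0$. The square matrix $(a_{iv})_{i\in R_1,v\in P_0}$ is invertible. Hence some linear combination of the $\theta_i$ $(i\in R_1)$ has the form
\[
x_z+\sum_{v\notin P_0}\lambda_vx_v .
\]
By Cramer's rule, $\lambda_v\ne0$ only if $(P_0\setminus\{z\})\cup\{v\}$ can be matched onto $R_1$. Since $z$ is repeated, $x_M/x_z$ lies in $I$, so $\varphi$ vanishes on its product with the above form. Thus there is a vertex $v\notin P_0$ with $\lambda_v\neq0$ and $\varphi(x_vx_M/x_z)\ne0$.

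Replace one copy of $z$ by $v$ in both $P$ and $M$. All members of the new $P$ can still be matched: we match $(P_0\setminus\{z\})\cup\{v\}$ onto $R_1$ and keep the old matching on $P\setminus P_0$. The new $P$ has one more distinct member, which is a contradiction. So $P$ is a face of $\Delta$.

Next we apply Lemma \ref{lem:match} to $P$. We obtain a decomposition $R=T\sqcup U$ with $|P^T|=|T|-b$. The face $G=P\setminus P^T$ of $\Delta_U$ has $|U|$ vertices and can be matched onto $U$. If a vertex $v$ meets $T$, then $x_Px_v$ has a matching of size $r-b+1$ by Lemma \ref{lem:match} (ii). By the definition of $b$ we get
\begin{equation}\label{eq:closed}
\varphi(x_{M'})=0\quad\text{if $x_{M'}\in I_{d-s}$ is divisible by $x_Px_v$ and $v$ meets $T$.}
\end{equation}
In particular no member of $M\setminus P$ meets $T$. Since $N(M)=R$, we have $N(P)\supset T$, and so $x_P\in I$.

We can therefore define a non-zero functional $\psi$ on $A_p$ by
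\[
\psi(f)=\varphi(x_Pf),\qquad p=d-s-(r-b)=e-s+b .
\]
It vanishes on the multiples of the $\theta_i$ and of $y^q$. By \eqref{eq:closed}, and because $\Delta_U$ is an induced subcomplex, $\psi$ factors through $K[\Delta_U]$. Since $G\subset P$, it factors further through
\[
K[\Lambda][x_g: g\in G],\qquad \Lambda=\lk_{\Delta_U}G .
\]
The face $E\cup G$ is interior in $\Gamma_{\sigma(E)\cup U}$ and $|G|=|U|$. Hence $\Lambda$ is a homology sphere of dimension $e-1$.

Finally we eliminate the variables $x_g$. The matrix $(a_{ig})_{i\in U,g\in G}$ is invertible. Modulo the $\theta_i$ $(i\in U)$ we can thus write $x_g=\sum_{v\in\Lambda}c_{gv}x_v$, where the $c_{gv}$ depend only on the coefficients of these $\theta_i$. The quotient ring is $K[\Lambda]$, and in it the forms $\theta_j$ $(j\in R_0)$ and $y$ become
\[
\sum_{v\in\Lambda}\Bigl(a_{jv}+\sum_{g\in G}a_{jg}c_{gv}\Bigr)x_v
\qquad\text{and}\qquad
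\sum_{v\in\Lambda}\Bigl(b_{v}+\sum_{g\in G}b_{g}c_{gv}\Bigr)x_v .
\]
Their coefficients are algebraically independent. As $\psi\ne0$, Theorem \ref{thm:HL} gives $2p-q<e$, which is the assertion.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:A}}]
For (ii) we may assume that $q=s'-s\ge1$. Then $2s+q\le e$, so by Proposition \ref{prop:key} the map $y^q\colon L_{d-s'}\to L_{d-s}$ is surjective. By symmetry $\ell_s\le\ell_{s'}$.

For (i), suppose that $y\colon L_{d-s-1}\to L_{d-s}$ is not surjective. Take $\varphi$ and $b$ as in Proposition \ref{prop:key} with $q=1$. If $x_M\in I$ and $\rho(M)\ge r-1$, then $\rho(2M)=r$: an unmatched element of $R$ lies in $N(v)$ for some $v\in M$, and it can be matched with a second copy of $v$. Since $2(d-s)>d$, Proposition \ref{prop:Frob} shows that $b\ge2$. Then Proposition \ref{prop:key} gives $2s+1>e+4$, contrary to the assumption.

If $r\le5$ and $s+1\le d/2$, then $2s+1\le d-1\le e+4$. So unimodality follows from (i) and symmetry.
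\end{proof}

To deduce Corollary \ref{cor:A} we use a construction which raises the excess. Fix $i\in R$. Take a new element $i'$ and three new vertices $\alpha,z,\beta$, and set
\[
\Gamma'=(\Gamma*\alpha)\cup(\Gamma*z)\cup(\Gamma_{V\setminus\{i\}}*z*\beta).
\]
We give $\alpha,z,\beta$ the carriers $\{i\},\{i,i'\},\{i'\}$ respectively. We add $i'$ to the carrier of each vertex of $\Gamma$ whose carrier contains $i$. The carrier of a face is defined to be the union of the carriers of its vertices.

\begin{lemma}\label{lem:raise}
The complex $\Gamma'$ is a vertex-induced homology triangulation of the simplex on $V\cup\{i'\}$. The pair $(\Gamma',E\cup\{z\})$ has the invariants $d$, $e+1$, $r-1$, and
\[
\ell(\Gamma',E\cup\{z\})=\ell(\Gamma,E)+(1+t)\,\ell(\Gamma_{V\setminus\{i\}},E).
\]
\end{lemma}

\begin{proof}
Let $F\subset V\setminus\{i\}$. The restrictions of $\Gamma'$ to $F$, $F\cup\{i\}$ and $F\cup\{i'\}$ are $\Gamma_F$, $\Gamma_F*\alpha$ and $\Gamma_F*\beta$, which have the required properties.

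The restriction to $F\cup\{i,i'\}$ is obtained from the suspension of $\Gamma_{F\cup\{i\}}$ by attaching a cone over the full-dimensional ball $\Gamma_F*z$ in its boundary. So it is a homology ball of dimension $|F|+1$. Its interior faces are $G$, $G\cup\{\alpha\}$, $G\cup\{z\}$ with $\sigma(G)=F\cup\{i\}$, together with $G\cup\{z\}$, $G\cup\{z,\beta\}$ with $\sigma(G)=F$. These are exactly the faces with carrier $F\cup\{i,i'\}$.

For $F\supset\sigma(E)$, the link of $E\cup\{z\}$ in this ball is $\lk_{\Gamma_{F\cup\{i\}}}E\cup(\beta*\lk_{\Gamma_F}E)$. Its $h$-polynomial is
\[
h(\lk_{\Gamma_{F\cup\{i\}}}E;t)+t\,h(\lk_{\Gamma_F}E;t).
\]
The formula now follows from \eqref{eq:def}. The assertion on the invariants is clear.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:A}}]
Choose $W\subset V$ with $|W|=w(\Gamma)$ such that the $\mathcal C_j$ $(j\in W)$ are the minimal sets. Starting from $(\Gamma,\emptyset)$, we apply Lemma \ref{lem:raise} to the elements $i\in V\setminus W$ one after another.

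We claim that the local $h$-vector never changes. Given $i$, take $j\in W$ with $\mathcal C_j\subset\mathcal C_i$. At the step which treats $i$, the only vertex whose carrier contains $j$ but not $i$ is the vertex $v$ with carrier $\{j\}$. On the restriction to the facet opposite to $i$, we therefore have $\theta_j=a_{jv}x_v$ and $I\subset(x_v)$. So the local face module of this restriction is zero, and the second term in Lemma \ref{lem:raise} vanishes.

We end with a pair of excess $d-w(\Gamma)$ whose local $h$-vector is $\ell(\Gamma,\emptyset)$. Theorem \ref{thm:A} applies to it.
\end{proof}

\section{Generators of local face modules and internal zeros of local $h$-vectors}\label{sec:4}

\begin{definition}
A generator functional of degree $D$ for $(\Gamma,E)$ is a linear functional on $I_D$ which vanishes on $(\mm I)_D$ and on $(\theta_iI_i)_D$ for all $i\in R$.
\end{definition}

By Theorem \ref{thm:LPS}, these are the functionals on $(L/\mm L)_D$. The definition does not involve $y$ or the forms $\theta_j$ $(j\in R_0)$, so we may choose these forms afresh when we change the pair $(\Gamma,E)$.

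If a generator functional $\varphi$ is non-zero on a monomial $x_\tau$, then $\tau$ is a face which is minimal subject to $N(\tau)=R$. Each $v\in\tau$ then has a private element, that is, an element of $N(v)\setminus N(\tau\setminus\{v\})$. Proposition \ref{prop:Frob} gives the implication
\begin{equation}\label{eq:gen}
\varphi(x_\tau)\neq0\ \text{ and }\ \rho(2\tau)=r\quad\Longrightarrow\quad 2D\le d .
\end{equation}
We shall apply it to two smaller pairs, by means of the following lemma.

\begin{lemma}\label{lem:descent}
Let $\varphi$ be a generator functional and $R=T\sqcup U$. Let $P$ be a face of $\Delta$ with $P=P^T$ and $N(P)\supset T$, and let $H$ be a face of $\Delta_U$. Denote by primes the objects attached to the pair $(\Gamma_{\sigma(E)\cup U},E\cup H)$, so that
\[
R'=U\setminus N(H),\qquad d'=d-|T|-|H|,
\]
and take for $\theta_i'$ $(i\in R')$ the restriction of $\theta_i$. Assume that
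\begin{equation}\label{eq:descent}
\varphi(x_Px_Hx_vf)=0\quad\text{whenever $i\in R'\cap N(v)$, $f\in I_i'$ and $v$ meets $T$.}
\end{equation}
Then $\varphi'(f)=\varphi(x_Px_Hf)$ is a generator functional for this pair.
\end{lemma}

\begin{proof}
Since $\Delta_U$ is induced, multiplication by $x_Px_H$ gives a well-defined map $K[\lk_{\Delta_U}H]\to A$. It sends $I'$ into $I$, $\mm'I'$ into $\mm I$, and $I_i'$ into $I_i$. For $i\in R'$, the form $\theta_i$ involves no vertex of $H$. So each variable $x_v$ which occurs in $\theta_i-\theta_i'$ either annihilates $x_H$ or meets $T$. By \eqref{eq:descent}, for $f\in I_i'$ we get $\varphi'(\theta'_if)=\varphi(\theta_ix_Px_Hf)=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:B}}]
Let $\varphi\ne0$ be a generator functional of degree $D$, and set $\delta=2D-d>0$. Among the faces $\tau$ with $\varphi(x_\tau)\ne0$, choose one for which $\rho(2\tau)=r-k$ is maximal. Lemma \ref{lem:match} applied to $2\tau$ gives a decomposition $R=T\sqcup U$. Setting $P=\tau^T$ and $p=|P|$, we have $|T|=2p+k$.

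First we prove
\begin{equation}\label{eq:first}
\delta\le k,\qquad \delta\le p .
\end{equation}
Let $G\subset\tau$ be a face such that all of $R\setminus N(G)$ can be matched with members of $2(\tau\setminus G)$. We use Lemma \ref{lem:descent} with $(\emptyset,\emptyset,G)$ in place of $(T,P,H)$, in which case \eqref{eq:descent} is vacuous. Then \eqref{eq:gen} for the pair $(\Gamma,E\cup G)$ gives $2(D-|G|)\le d-|G|$, that is, $\delta\le|G|$.

By Lemma \ref{lem:match} (i) we may take $G=P$. We may also fix a maximum matching of $2\tau$ and take for $G$ at most $k$ vertices such that $N(G)$ contains the $k$ unmatched elements of $R$. Indeed, every element matched with a vertex of $G$ lies in $N(G)$. This proves \eqref{eq:first}.

Next, by Lemma \ref{lem:match} (i), we fix a matching of $U$ with members of $2(\tau\setminus P)$. Each vertex of $\tau\setminus P$ is used at least once, because it has a private element, and this element lies in $U$. Let $H$ (resp.\ $S$) be the set of the vertices used twice (resp.\ once), and set $h=|H|$ and $c=|S|$. The set $C\subset U$ matched with $S$ consists of private elements. Hence $U\setminus N(H)=C$. Moreover
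\begin{equation}\label{eq:count}
D=p+h+c,\qquad d=e+(2p+k)+(2h+c),\qquad \delta=c-e-k .
\end{equation}

We claim that \eqref{eq:descent} holds for these $T$, $P$ and $H$. Otherwise there is a face $\tau'=P\sqcup H\sqcup S'$ with $\varphi(x_{\tau'})\ne0$ and a vertex $v\in S'$ such that $N(v)$ contains some $i_0\in T$. The private elements of the vertices of $S'$ lie outside $N(P\cup H)$, and hence in $C$. Since $|S'|=c=|C|$, the set $S'$ can be matched onto $C$. Now we match
\begin{itemize}
\item one copy of $S'$ onto $C$,
\item $2H$ onto $U\setminus C$,
\item $2P$ into $T\setminus\{i_0\}$, by Lemma \ref{lem:match} (ii), and
\item the second copy of $v$ with $i_0$.
\end{itemize}
This gives $\rho(2\tau')\ge|U|+2p+1=r-k+1$, which contradicts the choice of $\tau$. The claim is proved.

By Lemma \ref{lem:descent} we obtain a generator functional $\varphi'$ of degree $c$ for a pair with $R'=C$ and $d'=e+h+c$. It is non-zero on $x_S$, and $S$ is matched onto $C$. So \eqref{eq:gen} gives $2c\le e+h+c$. By \eqref{eq:count} and \eqref{eq:first} we conclude that
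\[
h\ge c-e=\delta+k\ge2\delta .
\]
Consequently
\begin{equation}\label{eq:final}
d=e+2p+k+2h+c\ \ge\ e+2\delta+\delta+4\delta+(2\delta+e)=9\delta+2e .
\end{equation}
Since $\delta=2D-d$, this is the inequality $D\le(5d-e)/9$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:B}}]
Suppose that $s<d/2$, $\ell_s>0$ and $\ell_{s+1}=0$. By symmetry $L_{d-s}\ne0$ and $L_{d-s-1}=0$, so $L$ has a minimal generator of degree $d-s$. Then \eqref{eq:final} gives
\[
9(d-2s)\le d-2e=r-e .
\]
In particular $s\ge4d/9$, which proves the first assertion. If $\ell(\Gamma,E)$ has an internal zero, then by symmetry there is such an $s$ with $s+1\le d/2$. In this case $d-2s\ge2$, and so $r\ge e+18$.
\end{proof}

\end{document}
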